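\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}
\baselineskip=15pt

\title{Families of bundles and the index of a variety}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ and $V$ be smooth projective varieties over a field, and let
$m=\dim X$. Suppose that $V$ parametrizes a family of sheaves on $X$ of
Euler characteristic $\chi$. We prove that $X$ has a zero--cycle of degree
$\tau_m\cdot\chi(V,{\mathcal G})\cdot\chi^{m+1}$ for every coherent sheaf
$\mathcal G$ on $V$, where $\tau_m$ is the denominator of the $m$--th Todd
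polynomial. The dimension of $V$ plays no role. Both the constant and the
exponent are optimal in every dimension. When $X$ is a curve and $V$ is a
Severi--Brauer variety, this is Lichtenbaum's relation between period and
index.

It follows that a complex family of $m$--dimensional varieties which has a
multisection of degree at most $d$ over every curve in the base has generic
index at most $\tau_m d^{m+1}$. We also give applications to $C_1$ fields,
and to moduli spaces that have no universal bundle.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $X$ be a projective variety over a field $k$. Its \textit{index}
$\ind(X)$ is the greatest common divisor of the degrees of its closed points.
Let $e(X)$ be the greatest common divisor of the Euler characteristics of the
coherent sheaves on $X$. So $e(X)$ divides both $\ind(X)$ and
$\chi(X,{\mathcal O}_X)$.

Suppose first that $X$ is a smooth geometrically irreducible curve. A rational
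point of $\text{Pic}^d(X)$ need not come from a line bundle on $X$, because
there may be no universal line bundle. For real curves without real points,
Biswas and Hurtubise showed that the parity of an Euler characteristic decides
whether a universal bundle exists \cite{BH}. Over an arbitrary field,
Lichtenbaum bounded the effect that a missing universal bundle has on degrees.
If $d$ is the smallest positive integer for which $\text{Pic}^d(X)$ has a
rational point (the \textit{period} of $X$), then
\begin{equation}\label{li}
\ind(X)\ \text{ divides }\ 2d^2
\end{equation}
\cite{Li}.

A complete linear system which is invariant under the Galois group descends to
a Severi--Brauer variety $V$, and $V$ parametrizes divisors on $X$. Thus
\eqref{li} answers a special case of the following question. Given a family of
zero--cycles, or of sheaves, on a variety $X$, parametrized by a variety $V$
which may have no rational point, which zero--cycles are forced to exist on
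$X$ itself? In other words, how far can the index of $X$ drop over the
function field $k(V)$?

Specialization shows that $\ind(X)$ divides $\ind(V)\cdot\ind(X_{k(V)})$ if
$V$ is smooth. This is of little use when $\dim V$ is large, because the index
of a rationally connected variety can be exponential in its dimension. We show
that $\ind(V)$ can be replaced by $e(V)$, and we determine the exact cost of
doing so. Put
\begin{equation}\label{tau}
\tau_m\,:=\,\prod_{p\ \text{prime}}p^{\lfloor m/(p-1)\rfloor}\, ;
\end{equation}
so $\tau_1=2$, $\tau_2=12$ and $\tau_3=24$.

\begin{theorem}\label{thm1}
Let $X$ and $V$ be smooth projective varieties over a field $k$, and let
$m=\dim X$. Then
$$
\ind(X)\ \text{ divides }\ \tau_m\cdot e(V)\cdot e(X_{k(V)})^{m+1}\, .
$$
In particular, $\ind(X)$ divides
$\tau_m\cdot e(V)\cdot\ind(X_{k(V)})^{m+1}$.

For every $m\geq 1$, these statements become false if $\tau_m$ is replaced by
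a proper divisor. They also become false if the exponent $m+1$ is lowered,
whichever positive integer is put in place of $\tau_m$.
\end{theorem}

The three parts of Theorem \ref{thm1} are Propositions \ref{prop-main},
\ref{prop-const} and \ref{prop-exp}.

In characteristic zero, a rationally connected variety $V$ has $e(V)=1$.
So over the function field of such a variety, of any dimension, the index of
$X$ stays at least $(\ind(X)/\tau_m)^{1/(m+1)}$. Taking $m=1$ gives back
\eqref{li}, including the factor $2$.

Rationally connected parameter spaces arise from the theorem of Graber,
Harris, Mazur and Starr on sections over curves \cite{GHMS}. This leads to a
bound for the index of a family in terms of its one--parameter subfamilies.

\begin{theorem}\label{thm2}
Let $Y$ be a normal quasi--projective complex variety of positive dimension,
and let $f:{\mathcal X}\longrightarrow Y$ be a surjective projective morphism
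whose fibers have dimension at most $m$. Fix an integer $N\geq 1$. Let
$B\subset Y$ be a very general one--dimensional linear section, for a
projective embedding of $Y$ which is sufficiently positive in terms of $mN$.
If $f$ has multisections over $B$ of degrees $d_1,\ldots,d_s\leq N$, then the
index of the generic fiber of $f$ divides
$$
\tau_m\cdot\gcd(d_1,\ldots,d_s)^{m+1}\, .
$$

In particular, if $f$ has a multisection of degree at most $d$ over every
curve in $Y$, then the index of its generic fiber is at most $\tau_m d^{m+1}$.
\end{theorem}

Theorem \ref{thm2} is proved in Section \ref{s5.1}. For comparison, combining
\cite{GHMS} with specialization and the bound of \cite{ELW} for rationally
connected varieties gives $d\cdot\tau_{md}$, which grows more than
exponentially with $d$.

In Section \ref{s5.2} we show that every field of characteristic zero is
contained in a $C_1$ field over which all indices drop at most polynomially.
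Moduli spaces without a universal bundle are treated in Section \ref{sec6}.

The invariant $e(X)$ and its relation with the index were studied by Esnault,
Levine and Wittenberg \cite{ELW}, and by Koll\'ar \cite{Ko2}. The case
$V=\Spec k$ of Theorem \ref{thm1} follows from the known fact that $\ind(X)$
divides $\tau_m e(X)$. Riemann--Roch was used to control the index over
function fields by Colliot-Th\'el\`ene and Madore \cite{CM}. The results
closest to ours are the degree formulas of Zainoulline \cite{Za} and Haution
\cite{Ha}, which compare the Euler characteristics of two varieties of the
same dimension joined by a rational map or a correspondence. Exact index
reduction formulas are known when $X$ is a Severi--Brauer variety and $V$ is a
flag variety \cite{MPW}.

At a prime not dividing $e(X_{k(V)})$, our argument is elementary (Lemma
\ref{lem-coprime}). The substance of Theorem \ref{thm1} lies at the remaining
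primes. There we turn the direct image of the family into a unit by taking an
exterior power, and we return to $X$ through Newton's identity. Power
operations are used to lower $p$--adic valuations in a similar way in the
proof of May's nilpotence conjecture by Mathew, Naumann and Noel \cite{MNN}.

Two questions are left open. First, we have not been able to remove the bound
$N$ from Theorem \ref{thm2}. So that theorem does not compute the index of $f$
over $B$, and it gives no counterexample to the integral Hodge conjecture.
Second, the parameter spaces that show the exponent $m+1$ to be optimal are
not rationally connected. For rationally connected $V$ we know only that the
best exponent lies between $2$ and $m+1$.

\section{Index and Euler characteristic}

\subsection{Conventions}

A variety over $k$ is an integral separated $k$--scheme of finite type. It
need not be geometrically irreducible. The integers $\ind(X)$ and $e(X)$ are
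defined as in the introduction for every nonempty projective $k$--scheme $X$,
with degrees and dimensions taken over $k$. For an extension $F/k$, the
invariants of $X_F$ are computed over $F$. The $p$--adic valuation is denoted
by $v_p$.

By a \textit{rationally connected variety} we mean a smooth projective
geometrically irreducible variety, over a field of characteristic zero, which
is rationally connected over the algebraic closure. Such a variety $V$ has no
holomorphic forms of positive degree \cite[IV.3.8]{Ko1}. Hence
$\chi(V,{\mathcal O}_V)=1$, and $e(V)=1$. If $V$ is rationally connected over
$k$, and $W$ is rationally connected over $k(V)$, then the function field of
$W$ is the function field of a rationally connected variety over $k$. This
follows from \cite[Corollary 1.3]{GHS} and resolution of singularities.

\subsection{Operations on the Grothendieck ring}

Let $V$ be a smooth projective variety. The Grothendieck ring $K(V)$ of vector
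bundles coincides with the Grothendieck group of coherent sheaves, so $e(V)$
generates the image of $\chi(V,-):K(V)\longrightarrow{\mathbb Z}$. The kernel
of the rank homomorphism is a nilpotent ideal. Therefore, an element of rank
prime to $p$ is invertible in $K(V)\otimes{\mathbb Z}_{(p)}$.

The exterior powers $\lambda^i$ and the Adams operations $\psi^i$ on $K(V)$
satisfy Newton's identity
\begin{equation}\label{newton}
q\cdot\lambda^q(u)\,=\,\sum_{i=1}^q(-1)^{i-1}\psi^i(u)\cdot\lambda^{q-i}(u)\, .
\end{equation}
If $u$ has rank $r$, then $\lambda^q(u)$ has rank $\binom{r}{q}$. Let
$\sigma_i$ be the automorphism of the ring
$\text{CH}^*(V)\otimes{\mathbb Q}$ which is multiplication by $i^j$ in
codimension $j$. Then
\begin{equation}\label{adams}
\ch(\psi^i(u))\,=\,\sigma_i(\ch(u))\, .
\end{equation}
These facts can be found in \cite{FL}.

We will use the Grothendieck--Riemann--Roch theorem for a smooth morphism
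$\pi:W\longrightarrow V$ of smooth projective $k$--schemes:
$$
\ch(\pi_*w)\,=\,\pi_*(\ch(w)\cdot\td(T_\pi))\, ,\qquad w\in K(W)
$$
(see \cite[Theorem 15.2]{Fu}).

\begin{lemma}\label{lem-den}
Let $X$ be a smooth projective variety of dimension $m$. For $h\in K(X)$ and
$0\leq j\leq m$,
$$
\tau_m\cdot\deg\big(\ch_{m-j}(h)\cdot\td_j(T_X)\big)\,\in\,
\ind(X)\cdot{\mathbb Z}\, .
$$
\end{lemma}

\begin{proof}
The class $(m-j)!\,\ch_{m-j}(h)$ is an integral polynomial in the rank and the
Chern classes of $h$. The class $\tau_j\td_j(T_X)$ is an integral polynomial
in the Chern classes of $T_X$ \cite[Lemma 1.7.3]{Hi}. So their product is the
class of a zero--cycle with integer coefficients. Since
$v_p((m-j)!)\leq\lfloor (m-j)/(p-1)\rfloor$, the integer $(m-j)!\,\tau_j$
divides $\tau_m$.
\end{proof}

\section{Existence of zero--cycles}\label{sec3}

\subsection{The direct image of a family}

Let $X$ and $V$ be smooth projective varieties over $k$, with $m=\dim X$. Let
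$$
\rho:X\times V\longrightarrow X\qquad\text{and}\qquad
\pi:X\times V\longrightarrow V
$$
be the projections. Take any ${\mathcal E}\in K(X\times V)$, and set
\begin{equation}\label{u}
u\,:=\,\pi_*{\mathcal E}\,\in\,K(V)\, .
\end{equation}
The rank of $u$ is the Euler characteristic of the restriction of
$\mathcal E$ to $X_{k(V)}$. It will be denoted by $\chi$.

Every coherent sheaf on $X_{k(V)}$ extends to $X\times V$. Consequently,
$\mathcal E$ can be chosen such that $\chi=e(X_{k(V)})$.

\begin{lemma}\label{lem-coprime}
If a prime $p$ divides neither $\chi$ nor $e(V)$, then it does not divide
$e(X)$.
\end{lemma}

\begin{proof}
Take $g\in K(V)$ with $\chi(V,g)=e(V)$. The element $u$ is invertible in
$K(V)\otimes{\mathbb Z}_{(p)}$. By the projection formula,
$$
e(V)\,=\,\chi(V,\,u\cdot u^{-1}g)\,=\,
\chi\big(X,\,\rho_*({\mathcal E}\cdot\pi^*(u^{-1}g))\big)\, ,
$$
and this lies in $e(X)\cdot{\mathbb Z}_{(p)}$.
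\end{proof}

If $p$ divides $\chi$, then the denominator of $u^{-1}$ can be as large as
$\chi^{\dim V+1}$, and the above argument gives no uniform bound. We will work
instead with the ideal generated by all the $\psi^i(u)$. The next lemma says
that the denominators which then appear depend only on $i$ and $\dim X$.

\begin{lemma}\label{lem-adams}
For every $i\geq 1$ and every $g\in K(V)$,
$$
\tau_m\cdot i^m\cdot\chi(V,\,\psi^i(u)\cdot g)\,\in\,\ind(X)\cdot{\mathbb Z}\, .
$$
\end{lemma}

\begin{proof}
Riemann--Roch for $\pi$ gives
$\ch(u)=\pi_*(\ch({\mathcal E})\cdot\rho^*\td(T_X))$. Since $\pi_*$ lowers
codimension by $m$, we have $i^m\sigma_i\circ\pi_*=\pi_*\circ\sigma_i$. Hence
by \eqref{adams},
\begin{equation}\label{a1}
i^m\ch(\psi^i(u))\,=\,
\pi_*\big(\ch(\psi^i({\mathcal E}))\cdot\rho^*\sigma_i(\td(T_X))\big)\, .
\end{equation}

Define
$$
h\,:=\,\rho_*\big(\psi^i({\mathcal E})\cdot\pi^*g\big)\,\in\,K(X)\, .
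$$
Riemann--Roch for $\rho$ gives
\begin{equation}\label{a2}
\ch(h)\,=\,\rho_*\big(\ch(\psi^i({\mathcal E}))\cdot
\pi^*(\ch(g)\cdot\td(T_V))\big)\, .
\end{equation}

Multiply \eqref{a1} by $\ch(g)\cdot\td(T_V)$, and take degrees. On the left we
get $i^m\chi(V,\psi^i(u)\cdot g)$, by Riemann--Roch on $V$. On the right we
get the degree of
$$
\ch(\psi^i({\mathcal E}))\cdot\pi^*(\ch(g)\cdot\td(T_V))\cdot
\rho^*\sigma_i(\td(T_X))
$$
on $X\times V$. Pushing this class forward to $X$, and using \eqref{a2},
$$
i^m\chi(V,\,\psi^i(u)\cdot g)\,=\,
\sum_{j=0}^m i^j\deg\big(\ch_{m-j}(h)\cdot\td_j(T_X)\big)\, .
$$
Now Lemma \ref{lem-den} applies to each term.
\end{proof}

\subsection{The divisibility}

\begin{proposition}\label{prop-main}
The index of $X$ divides $\tau_m\cdot e(V)\cdot e(X_{k(V)})^{m+1}$.
\end{proposition}

\begin{proof}
Choose $\mathcal E$ such that $\chi=e(X_{k(V)})$, and choose $g\in K(V)$ such
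that $\chi(V,g)=e(V)$. Fix a prime $p$. Put $a:=v_p(\chi)$ and $q:=p^a$.

We have $(1+t)^\chi\equiv(1+t^q)^{\chi/q}$ modulo $p$. So the rank
$\binom{\chi}{q}$ of $\lambda^q(u)$ is congruent to $\chi/q$, which is prime
to $p$. Hence $\lambda^q(u)$ is invertible in
$K(V)\otimes{\mathbb Z}_{(p)}$. For $1\leq i\leq q$, define
$$
g_i\,:=\,(-1)^{i-1}\lambda^{q-i}(u)\cdot\lambda^q(u)^{-1}\cdot g
\,\in\,K(V)\otimes{\mathbb Z}_{(p)}\, .
$$
From \eqref{newton} we get $q\cdot g=\sum_{i=1}^q\psi^i(u)\cdot g_i$.
Therefore,
\begin{equation}\label{m1}
q\cdot e(V)\,=\,\sum_{i=1}^q\chi(V,\,\psi^i(u)\cdot g_i)\, .
\end{equation}

For $i\leq q$ we have $v_p(i)\leq a$. So by Lemma \ref{lem-adams}, each term
on the right of \eqref{m1} has valuation at least
$v_p(\ind(X))-v_p(\tau_m)-ma$. It follows that
$$
v_p(\ind(X))\,\leq\,v_p(\tau_m)+v_p(e(V))+(m+1)a\, .
$$
As $p$ is arbitrary, the proposition is proved.
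\end{proof}

\begin{remark}\label{rem-li}
{\rm Let $X$ be a smooth geometrically irreducible projective curve, and take
a rational point of $\text{Pic}^d(X)$. After adding the class of a
sufficiently ample divisor $H$ on $X$, the corresponding complete linear
system is a nonempty Severi--Brauer variety $V$. Its generic point is a
divisor on $X_{k(V)}$. Subtracting $H$ from it, we get a zero--cycle of degree
$d$. Since $\chi(V,{\mathcal O}_V)=1$, Proposition \ref{prop-main} gives
\eqref{li}.}
\end{remark}

In characteristic zero, the smoothness of $X$ can be dropped.

\begin{proposition}\label{prop-sing}
Assume that $k$ has characteristic zero. Let $X$ be a nonempty projective
$k$--scheme of dimension at most $m$, and let $V$ be a smooth projective
variety. Then $\ind(X)$ divides
$\tau_m\cdot e(V)\cdot\ind(X_{k(V)})^{m+1}$.
\end{proposition}

\begin{proof}
Fix a prime $p$. Take a closed point $z$ of $X_{k(V)}$ with
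$v_p(\deg z)=v_p(\ind(X_{k(V)}))$. Let $x\in X$ be the image of $z$, and let
$X'$ be a projective resolution of singularities of the closure of $x$. The
morphism $z\longrightarrow X$ factors through the generic point of $X'$. So
$e(X'_{k(V)})$ divides $\deg z$. Also, $\ind(X)$ divides $\ind(X')$, and
$\tau_{\dim X'}$ divides $\tau_m$. Hence Proposition \ref{prop-main} for $X'$
gives the required inequality of $p$--adic valuations.
\end{proof}

\section{Non-existence of better bounds}\label{sec4}

\subsection{The constant}

\begin{proposition}\label{prop-const}
For each $m\geq 1$ and each prime $p$, there is a rationally connected variety
$X$ of dimension $m$ such that $v_p(\ind(X))=v_p(\tau_m)$.

Taking $V=X$, it follows that $\tau_m$ in Theorem \ref{thm1} cannot be
replaced by a proper divisor.
\end{proposition}

\begin{proof}
Let $s:=\lfloor m/(p-1)\rfloor$ and
$k:={\mathbb C}(a_1,b_1,\ldots,a_s,b_s)$. Let $X$ be the product of the
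Severi--Brauer varieties of the $s$ symbol algebras $(a_i,b_i)$ of degree $p$
with a projective space of dimension $m-s(p-1)$. It has a point over
$k(a_1^{1/p},\ldots,a_s^{1/p})$. The tensor product of these generic symbol
algebras is a division algebra of degree $p^s$, and it is split by the residue
field of every closed point of $X$. Hence $\ind(X)=p^s$.

For $V=X$ we have $e(V)=1$ and $\ind(X_{k(V)})=1$.
\end{proof}

\subsection{Twists of free actions}\label{s4.2}

Let $G$ be a nontrivial finite abelian group. Let $P$ be the complex
projective space associated to the direct sum of two copies of the regular
representation of $G$. The action of $G$ on $P$ is free outside a closed
subset of codimension at least two. Put
\begin{equation}\label{KL}
L\,:=\,{\mathbb C}(P)\, ,\qquad K\,:=\,L^G\,=\,{\mathbb C}(P/G)\, .
\end{equation}
For a complex projective variety $X_0$ with an action of $G$, the
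$K$--variety $(X_0\times\Spec L)/G$ will be called the \textit{twist} of
$X_0$.

\begin{lemma}\label{lem-twist}
If $G$ acts freely on $X_0$, then the twist $X$ of $X_0$ has index $|G|$.
\end{lemma}

\begin{proof}
The index divides $|G|$ because $X$ has an $L$--point.

Since $G$ is abelian, $P$ has an affine chart whose coordinates are
eigenvectors for $G$. The lexicographic monomial valuation of $L$ in these
coordinates is $G$--invariant, and its residue field is $\mathbb C$. Let $K^h$
be the henselization of $K$ for the restriction of this valuation. By the
invariance, $L^h:=L\otimes_KK^h$ is a field.

Let $K'/K$ be a finite extension with $X(K')\neq\emptyset$. Write
$K'\otimes_KK^h$ as a product of fields $K_j$. Let $L_j$ be a compositum of
$L^h$ and $K_j$, and let $H_j\subset G$ be the Galois group of $L_j/K_j$. A
$K_j$--point of $X$ gives an $H_j$--equivariant morphism
$\Spec L_j\longrightarrow X_0$. The valuation extends uniquely to $L_j$, its
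residue field is still $\mathbb C$, and $H_j$ acts trivially on this residue
field. As $X_0$ is projective, the morphism specializes to a point of
$X_0({\mathbb C})$ fixed by $H_j$. So $H_j$ is trivial, which means that $K_j$
contains $L^h$. Therefore, $|G|$ divides each $[K_j:K^h]$, and hence it
divides their sum $[K':K]$.
\end{proof}

\subsection{The exponent}

\begin{proposition}\label{prop-exp}
For each $m\geq 1$ and each prime $p$, there are smooth projective varieties
$X$ and $V$ over a field $K$ of characteristic zero, with $\dim X=m$, such
that
$$
\ind(X)\,=\,p^{2m}\, ,\qquad v_p(e(V))\,\leq\,m-1\, ,
$$
and $\ind(X_{K(V)})$ divides $p$.

Consequently, the exponent $m+1$ in Theorem \ref{thm1} cannot be lowered, for
any choice of the constant.
\end{proposition}

\begin{proof}
Let $(A,\Theta)$ be a principally polarized complex abelian variety of
dimension $m$. Let $G:=A[p]$ act on $A$ by translations, and let $X$ be the
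twist of $A$ over the field $K$ in \eqref{KL}. By Lemma \ref{lem-twist},
$\ind(X)=p^{2m}$. Let $V$ be a projective resolution of singularities of
$\Sym^p(X)$. The generic point of $V$ is an effective zero--cycle of degree
$p$ on $X_{K(V)}$.

It remains to bound $e(V)$. The line bundle
$\xi:={\mathcal O}_A(p\Theta)$ has a $p^m$--dimensional space of sections, and
no higher cohomology. Its theta group is a central extension of $G$ by
${\mathbb C}^*$ which acts on $\xi$, and its commutators are $p$--th roots of
unity \cite[\S~23]{Mu}. This group acts diagonally on the line bundle
$$
\xi_p\,:=\,\text{pr}_1^*\xi\otimes\cdots\otimes\text{pr}_p^*\xi
\,\longrightarrow\,A^p\, ,
$$
and the action commutes with that of the symmetric group. The $p$--th roots of
unity act trivially on $\xi_p$. So the action factors through a commutative
extension of $G$ by ${\mathbb C}^*$. Such an extension splits, and we get an
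action of $G$ on $\xi_p$.

The line bundle $\xi_p$ descends to a $G$--equivariant line bundle on
$\Sym^p(A)$, whose only nonzero cohomology group is
$\Sym^p H^0(A,\xi)$. Twisting it, we obtain a line bundle on $\Sym^p(X)$ with
Euler characteristic
\begin{equation}\label{binom}
\binom{p^m+p-1}{p}\,=\,\frac{p^m(p^m+1)\cdots(p^m+p-1)}{p!}\, .
\end{equation}
Quotient singularities are rational in characteristic zero, so the pullback of
this line bundle to $V$ has the same Euler characteristic. The integer in
\eqref{binom} has valuation $m-1$. Hence $v_p(e(V))\leq m-1$.

Finally, suppose that $\ind(X)$ always divides
$c\cdot e(V)\cdot\ind(X_{K(V)})^s$, where $c\geq 1$ and $s$ depend only on
$m$. Take $p$ not dividing $c$ in the above example. Then $2m\leq m-1+s$, so
$s\geq m+1$.
\end{proof}

\begin{remark}
{\rm For $m=1$, the class of $\xi$ is a rational point of $\text{Pic}^p(X)$.
By Remark \ref{rem-li}, the index of $X$ drops from $p^2$ to a divisor of $p$
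over the function field of a Severi--Brauer variety. The same is true for
$X\times{\mathbb P}^{m-1}$. So the exponent is at least two in every
dimension, even if $V$ is required to be rationally connected.}
\end{remark}

\section{Rationally connected parameter spaces}\label{sec5}

\subsection{Multisections over curves}\label{s5.1}

Let $f:{\mathcal X}\longrightarrow Y$ be a projective morphism, and let
$B\subset Y$ be an irreducible curve. A \textit{multisection} of degree $d$
over $B$ is a closed point of degree $d$ of the generic fiber of
${\mathcal X}\times_YB\longrightarrow B$. A \textit{pseudosection} of $f$ is a
subvariety of $\mathcal X$ which dominates $Y$ with rationally connected
general fiber; here the fiber is allowed to be singular.

We will use the following theorem \cite[Theorem 1.3]{GHMS}. Let $Y$ be a
normal quasi--projective complex variety, and let $n\geq 1$. Embed $Y$ in a
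projective space, sufficiently positively in terms of $n$. If a proper
morphism of varieties $Z\longrightarrow Y$ of relative dimension at most $n$
has a section over a very general one--dimensional linear section of $Y$, then
it has a pseudosection.

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $K:={\mathbb C}(Y)$, and let $X$ be the generic fiber of $f$. For
$d\leq N$, the fibers of the relative symmetric product
$\Sym^d_Y({\mathcal X})\longrightarrow Y$ have dimension at most $mN$. These
$N$ schemes have finitely many irreducible components altogether. We take $B$
such that the above theorem applies to each component which dominates $Y$, and
such that $B$ is not contained in the image of any other component.

A multisection of degree $d_j$ over $B$ gives a section of
$\Sym^{d_j}_Y({\mathcal X})$ over $B$. Its image lies in a dominating
component, and that component therefore has a pseudosection. Let $V_j$ be a
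smooth projective model, over $K$, of the generic fiber of this pseudosection.
It is rationally connected, and $\Sym^{d_j}(X)$ has a point over $K(V_j)$.
Since the characteristic is zero, this point is an effective zero--cycle of
degree $d_j$ on $X_{K(V_j)}$.

The product $V:=V_1\times\cdots\times V_s$ is rationally connected, and
$\ind(X_{K(V)})$ divides every $d_j$. As $e(V)=1$, the first assertion follows
from Proposition \ref{prop-sing}. The second assertion is obtained by taking
$N=d$.
\end{proof}

Theorem \ref{thm2} does not require the family to degenerate, or even to vary
in moduli.

\begin{proposition}\label{prop-iso}
Let a nontrivial finite abelian group $G$ act freely on a complex projective
variety $X_0$ of dimension $m$. There is a smooth connected projective curve
$\widetilde B$, with a free action of $G$, such that every multisection of
$$
(X_0\times\widetilde B)/G\,\longrightarrow\,\widetilde B/G
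$$
has degree at least $(|G|/\tau_m)^{1/(m+1)}$.
\end{proposition}

\begin{proof}
Take $P$ as in Section \ref{s4.2}. Apply Theorem \ref{thm2}, with $N=|G|$, to
the morphism $(X_0\times P)/G\longrightarrow P/G$. Its generic fiber has index
$|G|$ by Lemma \ref{lem-twist}. The curve $B$ avoids the image of the
non--free locus, because that locus has codimension at least two. The inverse
image $\widetilde B\subset P$ of $B$ is connected, as it is a complete
intersection.

If a multisection over $B$ has degree $d\leq |G|$, then $|G|$ divides
$\tau_md^{m+1}$. If $d>|G|$, the asserted bound is obvious.
\end{proof}

\subsection{An extension with the property $C_1$}\label{s5.2}

\begin{proposition}\label{prop-C1}
Every field $k$ of characteristic zero has a regular extension $F$ with the
following two properties:
\begin{enumerate}
\item every rationally connected variety over $F$ has a rational point, and
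$F$ is a $C_1$ field;

\item for every projective variety $X$ over $k$, of any dimension $m$, the
index of $X$ divides $\tau_m\cdot\ind(X_F)^{m+1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call an extension $E/k$ \textit{admissible} if each finite subset of $E$ lies
in a subextension which is the function field of a rationally connected
variety over $k$. An admissible extension is regular. It also satisfies (2).
Indeed, a zero--cycle on $X_E$ is defined over such a function field, and
Proposition \ref{prop-sing} applies.

For a field $E$, choose one rationally connected variety over $E$ in each
isomorphism class. Let $E^+$ be the direct limit of the function fields of the
products of finitely many of them. If $E$ is admissible, then so is $E^+$. To
see this, note that a rationally connected variety $W$ over $E$ descends to a
variety $W_0$ over some $k(V)\subset E$, with $V$ rationally connected. After
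enlarging $k(V)$, any given finite subset of $E(W)$ lies in the function field
of $W_0$. That field is the function field of a rationally connected variety
over $k$.

Put $F_0:=k$, $F_{n+1}:=F_n^+$ and $F:=\bigcup_nF_n$. Then $F$ is admissible.
A rationally connected variety over $F$ descends to some $F_n$, so it has a
point over $F_{n+1}$.

Hogadi and Xu proved that, in characteristic zero, a degeneration of
rationally connected varieties contains a geometrically irreducible subvariety
whose resolution is rationally connected \cite{HX}. This applies to every
hypersurface of degree at most $n$ in ${\mathbb P}^n_F$, because it is a
degeneration of smooth Fano hypersurfaces. Hence $F$ is $C_1$.
\end{proof}

\section{Moduli spaces without a universal bundle}\label{sec6}

Let $X$ be a smooth geometrically irreducible polarized projective variety of
dimension $m$ over a field $k$ of characteristic zero. Let $\mathcal M$ be the
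moduli space of geometrically stable sheaves on $X$ with a fixed Hilbert
polynomial. The Euler characteristic of these sheaves will be denoted by
$\chi$. We do not assume that there is a universal sheaf on
$X\times{\mathcal M}$.

\begin{proposition}\label{prop-moduli}
Assume that some rationally connected variety $Z$ over $k$ admits a rational
map to $\mathcal M$. Then $\ind(X)$ divides $\tau_m\cdot\chi^{m+1}$, and every
prime factor of $e(X)$ divides $\chi$.
\end{proposition}

\begin{proof}
There is an open subset of a Quot scheme which is a principal
$\text{PGL}_n$--bundle over $\mathcal M$, for some $n$
\cite[Corollary 4.3.5]{HL}. Pull it back to $\Spec k(Z)$, and let $W$ be the
Severi--Brauer variety associated to the resulting torsor. The torsor becomes
trivial over the function field of $W$. This field is $k(V)$ for some
rationally connected variety $V$ over $k$.

So the Quot scheme has a $k(V)$--point, which gives a sheaf on $X_{k(V)}$ with
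Euler characteristic $\chi$. Therefore, $e(X_{k(V)})$ divides $\chi$. Since
$e(V)=1$, the two assertions follow from Proposition \ref{prop-main} and Lemma
\ref{lem-coprime}.
\end{proof}

Now take $k={\mathbb R}$, and assume that every coherent sheaf on $X$ has even
Euler characteristic. For a curve, this means that there is no real point and
the genus is odd. If $\chi$ is odd, then by Proposition \ref{prop-moduli} the
moduli space $\mathcal M$ has no real point, and it receives no rational map
from any real rationally connected variety. For curves, with rank and degree
coprime, the moduli spaces with odd $\chi$ are exactly those which carry a
real universal bundle \cite{BH}. As observed there, such a bundle can exist
although $X$ has no real bundle with the same invariants. Proposition
\ref{prop-moduli} shows that the absence of real points in this situation
persists in every dimension, and that it extends to all rationally connected
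parameter spaces.

\end{document}
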